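\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lx}{\underline{x}}

\begin{document}
\title{Price Dispersion or Information Dispersion?\\ Attraction with Continuous Match Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Firms direct a consumer's costly search by posting prices and information policies. With binary match values, they are known to disclose everything and to randomize over prices. We study a covered market with any number $n$ of firms and any match-value distribution $F$ with a log-concave density. Full disclosure is an equilibrium at every search cost if and only if $F^{n-1}$ is convex. Otherwise, there are two thresholds. When the search cost is above the higher one, firms still disclose everything and mix over an interval of prices. When it is below the lower one, both binary-value predictions are reversed: in an explicit equilibrium, all firms charge the same price and randomize over partially informative signals. The known welfare ranking for thin markets can also be reversed.
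\end{abstract}

\noindent\textbf{\textit{JEL Classifications:}} D43; D83; L13; L15

\section{Introduction}

A shopper comparing software packages can look up two things before she tries any of them: what each costs and how much its trial version will reveal. A seller can therefore move up her list by charging less or by showing more. Which of these instruments do sellers use, and in which do otherwise identical sellers end up differing?

\bigskip
\noindent\textbf{Binary match values (what is known):} Au and Whitmeyer (2024) answer these questions for products that either fit or do not. Firms reveal everything and randomize over prices. Relative to a market in which information policies are hidden, consumers lose when firms are few and gain when they are many.

Their paper closes by asking what happens when match values have a density, and it names two obstacles. Even with information fixed, firms mix over prices, and the resulting distribution is hard to characterize. One must then rule out joint deviations in price and information.

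\bigskip
\noindent\textbf{Continuous match values (this paper):} We overcome both obstacles at low and at high search costs, for every log-concave density and every number of firms. There are three main findings.

First, when search costs are high, there is an equilibrium with full disclosure and prices mixed over an interval (Theorem \ref{thm:full}). It suffices that $F^{n-1}$ be convex below the consumer's reservation value. Whatever the distribution, this holds if the expected number of a firm's rivals whose match would end the search is at least one.

Second, the convexity condition is sharp. Full disclosure is an equilibrium at every search cost if and only if $F^{n-1}$ is convex on its whole support (Corollary \ref{cor:main}). This fails, for every $n$, for normal, logistic and exponential values and for any density that vanishes at the top.

Third, whenever it fails, there is an equilibrium with a \emph{single price} for all search costs up to an explicit threshold (Theorem \ref{thm:one}). That price falls as search becomes more costly.

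The third finding may be surprising, since identical firms facing identical consumers are normally forced to mix over prices when prices direct search. The reason they mix is that a deterministic offer has a deterministic place in the search order, and a rival can jump ahead of it with a tiny price cut. A firm can remove this temptation by randomizing over its signal instead. With binary values, withholding information is dominated and so prices must do the job. With a thin upper tail, firms want to garble high values anyway, and they can randomize over how they do so at no cost.

\bigskip
\noindent\textbf{Scope:} The main theorems assume that the consumer always buys. Proposition \ref{prop:out} gives a single-price equilibrium with a binding outside option. We do not solve for equilibrium between the two thresholds, and we do not claim uniqueness.

\subsection{Related Literature}

The model is that of Au and Whitmeyer (2024), with a continuous prior. Au and Whitmeyer (2023) hold prices fixed. Their paper introduced information dispersion, together with the observation that a signal's reservation value must carry a minimum amount of probability. We show that information dispersion can survive, and displace price dispersion, when prices are chosen.

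Hwang, Kim and Boleslavsky (2026) study pricing and disclosure without search frictions. Convexity of $F^{n-1}$ is their criterion for full disclosure. The shape of the distribution in \S\ref{sec:low}, with truthful low values and a linear top, is also theirs. A search cost adds two problems. Every signal now creates an atom, so their distribution is not available as a pure strategy; and under full disclosure prices are random.

Work on price-directed search with exogenous information obtains tractability from special value structures (Armstrong and Zhou, 2011; Ding and Zhang, 2018) or from tastes that are known before search (Choi, Dai and Kim, 2018; Haan, Moraga-Gonz\'alez and Petrikait\.e, 2018). Sato and Shirakawa (2026) describe the structure of equilibrium price distributions as unresolved. Lemmas \ref{lem:gap} and \ref{lem:convex} establish such structure without either device.

Lyu (2023) and Du, Fu, Qin and Wang (2026) design information that arrives \emph{before} a visit, essentially at fixed prices. Lyu relaxes the sender's problem to a convex-order constraint, as we do when bounding deviations. Our bounds use convex majorants in the manner of Dworczak and Martini (2019), and log-concavity in the manner of Caplin and Nalebuff (1991).

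\section{Model}

There are $n\ge2$ firms with zero costs and one consumer with unit demand. Write $N=n-1$. Match values are independent copies of a random variable $X$ with mean $\mu$, distribution $F$ and log-concave density $f$. The support has interior $(\lx,\bar x)$, which may be unbounded.

Each firm simultaneously posts a price $p\ge0$ and a signal. A signal is identified with the distribution of the posterior mean $Y$, which can be any distribution with $Y\preceq X$. Here $\preceq$ is the convex order: the means are equal and $\E(Y-v)_+\le\E(X-v)_+$ for all $v$. Firms may randomize, and the consumer sees the realized offers.

The consumer then searches sequentially with free recall, paying $c>0$ per visit to see a signal realization. She must buy from a firm that she has visited, and she breaks ties uniformly. An \emph{equilibrium} is a symmetric Nash equilibrium among the firms, given optimal search. Our equilibria remain equilibria with any outside option that is at most $\lx$ minus the highest equilibrium price, because such an option is never used on path and only hurts deviators.

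We use the following standard consequences of log-concavity. The density $f$ is bounded and unimodal, and $F$ and $1-F$ are log-concave. Convolutions of log-concave functions are log-concave (Pr\'ekopa, 1973).

\subsection{Capped Values}

A signal's \emph{reservation value} $\zeta$ solves $\E(Y-\zeta)_+=c$, and its \emph{capped value} is $V=\min\{Y,\zeta\}$. Under the optimal rule of Weitzman (1979), the consumer buys from a firm with the highest $V_i-p_i$, and her expected payoff is $\E\max_i(V_i-p_i)$ (Kleinberg, Waggoner and Weyl, 2016; Armstrong, 2017; Choi, Dai and Kim, 2018).

Let $z$ be the reservation value under full disclosure, and put
\[V^*=\min\{X,z\},\qquad a=1-F(z).\]
We assume throughout that $c<\mu-\lx$, since otherwise no signal is of any use. Thus $\lx<z<\bar x$ and $0<a<1$.

\begin{lemma}\label{lem:feas}
(i) The capped value of every signal satisfies $V\preceq V^*$. (ii) If $V\preceq V^*$ and $V$ has an atom of mass at least $a$ at the top of its support, then $V$ is the capped value of some signal.
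\end{lemma}

\begin{proof}
(i) Both means are $\mu-c$, and $\zeta\le z$. For $v\le\zeta$,
\[\E(V-v)_+=\E(Y-v)_+-c\le\E(X-v)_+-c=\E(V^*-v)_+ .\]
For $v>\zeta$ the left side is zero.

(ii) Let the atom have mass $m$ and location $\zeta\le z$. Obtain $Y$ by moving it to $\zeta+c/m$. Then $Y$ has mean $\mu$, reservation value $\zeta$ and capped value $V$. For $v\le\zeta$ we have $\E(Y-v)_+=\E(V-v)_++c\le\E(X-v)_+$. For $v>\zeta$,
\[\E(Y-v)_+=\big(c-m(v-\zeta)\big)_+\le\big(c-a(v-z)\big)_+\le\E(X-v)_+,\]
where the last step is the tangent inequality at $z$.
\end{proof}

Let $P=F^N$. Its derivative $NF^{N-1}f$ is log-concave, so $P$ is convex up to some point and concave afterward. Define
\[\hat x=\sup\{v\le\bar x: P\text{ is convex on }(-\infty,v]\},\qquad \bar c=\E(X-\hat x)_+ .\]
Then $c\ge\bar c$ if and only if $P$ is convex on $(-\infty,z]$. We say that $P$ is \emph{convex} if $\hat x=\bar x$, in which case $\bar c=0$.

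\section{Low Search Costs}\label{sec:low}

Suppose in this section that $P$ is not convex. We first construct a candidate distribution of capped values and then show that firms can generate it.

Let $M(v)=\sup_{u\le v}P'(u)$ and $\hat s=\sup P'$. For $0<s\le\hat s$, define
\[D_s(v)=\int_{-\infty}^v\min\{s,M(u)\}\,du,\qquad G_s=\min\{D_s,1\}^{1/N}.\]
The function $D_s$ is convex and $D_s'$ is log-concave. It agrees with $P$ up to $x_s=\inf\{v:M(v)\ge s\}$, and then continues with slope $s$, reaching $1$ at a point $\bar v_s$. So $G_s$ is an atomless distribution that agrees with $F$ below $x_s$ and has a nonincreasing density on $(x_s,\bar v_s)$.

\begin{lemma}\label{lem:cand}
There is a $c^*\in(0,\bar c)$ with the following properties. For each $c\in(0,c^*]$, exactly one $s$ gives $G_s$ the mean $\mu-c$. This $s$ is strictly increasing in $c$, and $G_s\preceq V^*$. The threshold $c^*$ is the search cost at which $\bar v_s=z$.
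\end{lemma}
\begin{proof}See Appendix \ref{app:cand}.\end{proof}

No single signal produces $G_s$, because capped values always have an atom. Nor is $G_s\preceq V^*$ enough, in general, for a lottery over signals to produce it. The next lemma shows that a falling density at the top closes this gap.

\begin{lemma}\label{lem:mix}
Let $G\preceq V^*$ be atomless, let $\bar v$ be the top of its support, and put $\tau(v)=\int_v^{\bar v}(1-G)$. Suppose that $G$ has a positive nonincreasing density on $(x,\bar v)$ and that $\tau(x)\ge a(\bar v-x)$. Then some lottery over signals has capped values distributed according to $G$. Its reservation value has no atoms, and each of its signals agrees with $G$ below $x$.
\end{lemma}

\begin{proof}
Since $\tau(v)/(\bar v-v)\to0$ as $v\uparrow\bar v$, there is a $y\in[x,\bar v)$ with $\tau(y)=a(\bar v-y)$. Let $m$ and $b$ be the mass and the mean of $G$ above $y$. Then $(b-y)/(\bar v-y)=a/m$.

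We split this part of $G$ into two-point distributions with mean $b$, as in the classical Skorokhod embedding. Let $\bar t=\int_b^{\bar v}(v-b)\,dG$. For $0<t\le\bar t$, define $l(t)<b<r(t)$ by
\[\int_{l}^{b}(b-v)\,dG=t=\int_b^{r}(v-b)\,dG .\]
Then $l(\bar t)=y$ and $r(\bar t)=\bar v$. Changing variables, the part of $G$ above $y$ equals
\[\int_0^{\bar t}\Big(\frac{\delta_{l(t)}}{b-l(t)}+\frac{\delta_{r(t)}}{r(t)-b}\Big)dt ,\]
where $\delta_v$ is the point mass at $v$. Let $G^t$ agree with $G$ below $y$ and divide the remaining mass $m$ between $l(t)$ and $r(t)$ so as to have mean $b$. The display shows that $G$ is a mixture of the $G^t$, with a density over $t$. It remains to check that Lemma \ref{lem:feas}(ii) applies to each $G^t$.

The top atom of $G^t$ has mass $m(b-l)/(r-l)$. Because the density of $G$ is nonincreasing, $t/(b-l)^2$ is nondecreasing in $t$ and $t/(r-b)^2$ is nonincreasing. Hence $(b-l)/(r-b)$ is nonincreasing. The top atom is therefore smallest at $t=\bar t$, where it equals $a$.

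Finally, $G^t\preceq G^{\bar t}$. Under $G^{\bar t}$, the function $\E(V-v)_+$ equals $\tau(v)$ for $v\le y$. For $y\le v\le\bar v$ it equals $a(\bar v-v)\le a(z-v)\le\E(V^*-v)_+$. So $G^{\bar t}\preceq V^*$.
\end{proof}

\begin{theorem}\label{thm:one}
Suppose that $F^{n-1}$ is not convex and $c\le c^*$, and take $s$ from Lemma \ref{lem:cand}. There is an equilibrium in which every firm charges
\begin{equation}\label{eq:price}
p=\frac{1}{n\,\E\min\{s,M(X)\}} .
\end{equation}
Firms reveal values below $x_s$ and randomize over ways of garbling higher values. Capped values have distribution $G_s$, and reservation values have no atoms.
\end{theorem}

\begin{proof}
Since $G_s=F$ below $x_s$, we have $\tau(x_s)=\E(V^*-x_s)_+\ge a(z-x_s)\ge a(\bar v_s-x_s)$. So Lemma \ref{lem:mix} supplies the lottery over signals. If all firms use it and charge $p$, each earns $p/n$.

Let a firm deviate to price $p+d$ and any signal. By convexity of $D_s$ and Lemma \ref{lem:feas}(i), its demand is
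\[\E\,G_s(V-d)^N\le\E D_s(V-d)\le\E D_s(V^*-d)\equiv\Psi(d).\]
The distributions of $V^*$ and $G_s$ agree below $x_s$ and have the same mean, and $D_s$ is linear above $x_s$. Therefore $\Psi(0)=\int G_s^N\,dG_s=1/n$. Also, $\Psi'(0)=-\E D_s'(X)=-1/(np)$.

Now $\Psi(d)=\int D_s'(v)\Pr(V^*>v+d)\,dv$ is a convolution of log-concave functions. Hence $\Psi(d)\le e^{-d/p}/n$, and the deviation earns at most $(p+d)e^{-d/p}/n\le p/n$.
\end{proof}

For example, take two firms and $F(x)=1-e^{-x}$. Capped values are uniform on $[0,2(1-c)]$, and the price is $1-c$. The threshold solves $2(1-c^*)=-\ln c^*$, which gives $c^*\approx0.203$.

\subsection{A Binding Outside Option}

The same phenomenon arises in the normalization of Au and Whitmeyer (2024), in which the lowest value and the outside option are both zero.

\begin{proposition}\label{prop:out}
Let $n=2$ and $\lx=0$, let $f$ be nonincreasing, and give the consumer an outside option of $0$. Define $t\in(0,z)$ and $p$ by
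\[\E(V^*-t)_+=t\,(1+F(t)),\qquad p=t\,\frac{1+F(t)}{1-F(t)} .\]
If $p+2t\le z$ and $1-F(t)\ge2a$, there is an equilibrium in which both firms charge $p$. Both inequalities hold for all small $c$.
\end{proposition}
\begin{proof}See Appendix \ref{app:out}.\end{proof}

For uniform values on $[0,1]$, we get $t=\sqrt{5-2c}-2$. At $c=0.01$ both inequalities hold and $p\approx0.371$.

\section{High Search Costs}\label{sec:high}

Now suppose that $c\ge\bar c$. We take an equilibrium of the game in which firms must disclose fully and choose only prices. We then show that it creates a convex demand function, against which no firm wants to withhold anything.

It is convenient to work with the \emph{shortfall} $Z=z-V^*$ and the \emph{full price} $U=p+Z$. The consumer buys where the full price is lowest. The shortfall has an atom $a$ at zero. For $y\ge0$, its density, survival function and hazard rate are
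\[g(y)=f(z-y),\qquad K(y)=F(z-y),\qquad \eta(y)=g(y)/K(y).\]
Let $\rho=\eta(0)$ and $\gamma=\max\{0,g'(0+)/g(0)\}$. Choose the unit of money so that $N\rho=1$. In the original units, a price of $1$ is $F(z)/(Nf(z))$.

Convexity of $P$ up to $z$ gives the first of the following facts, and log-concavity gives the second:
\begin{equation}\label{eq:facts}
\gamma\le(N-1)\rho<1,\qquad g(y+t)\le e^{\gamma t}g(y)\quad(y,t\ge0).
\end{equation}
The hazard rate is nondecreasing, and $(1/\eta)'\ge-1-\gamma/\eta\ge-N$. Consequently
\begin{equation}\label{eq:haz}
K(y)>0\quad\text{and}\quad 1\le N\eta(y)\le\frac1{1-y}\qquad\text{for }0\le y<1 .
\end{equation}

Given an atomless price distribution $\Phi$, let $H(u)=\Pr(U>u)$ and $D=H^N$. A fully disclosing firm that charges $p$ has demand $Q(p)=\E D(p+Z)$.

\begin{lemma}\label{lem:exist}
The price-only game has an equilibrium $\Phi$ with profit $\pi>0$ and a bounded density $\phi$. The lowest and highest prices in its support satisfy $0<p_L<p_H\le1$.
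\end{lemma}
\begin{proof}See Appendix \ref{app:exist}.\end{proof}

Fix such an equilibrium. The main difficulty is to exclude gaps in its support. A gap could put a concave kink in $D$, and a firm would then gain by pooling values around the kink. The usual argument for connected supports does not apply, because demand keeps falling inside a gap. Demand is also a mixture over rivals' prices, so it need not be log-concave.

\begin{lemma}\label{lem:gap}
The support of $\Phi$ is the whole interval $[p_L,p_H]$. The density $\phi$ is continuous there, positive on $[p_L,p_H)$ and zero at $p_H$. The derivative $D'$ is Lipschitz on $[p_L,\infty)$.
\end{lemma}
\begin{proof}See Appendix \ref{app:gap}.\end{proof}

The proof works downward from the top price. It splits the slope of demand into a part that comes from rivals with lower prices and a part that comes from the local density of prices. As a firm lowers its price, the first part cannot grow as fast as indifference requires. Rivals must therefore keep supplying the second.

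\begin{lemma}\label{lem:convex}
$D$ is convex on $[p_L,\infty)$. Let $\tilde D$ be its extension by the tangent line to the left of $p_L$. Then $\tilde D\ge D$, and $p\,\E\tilde D(p+Z)\le\pi$ for every $p>0$.
\end{lemma}
\begin{proof}See Appendix \ref{app:convex}.\end{proof}

\begin{theorem}\label{thm:full}
Suppose that $F^{n-1}$ is convex on $(-\infty,z]$; that is, $c\ge\bar c$. There is an equilibrium in which firms disclose fully. Prices have a continuous density whose support is an interval $[p_L,p_H]$, with
\[0<p_L<p_H\le\frac{F(z)}{(n-1)f(z)} .\]
The hypothesis holds whenever $(n-1)(1-F(z))\ge1$.
\end{theorem}

\begin{proof}
A firm that deviates to price $p$ and capped value $V$ earns
\[p\,\E D(p+z-V)\le p\,\E\tilde D(p+z-V)\le p\,\E\tilde D(p+Z)\le\pi,\]
by Lemmas \ref{lem:feas}(i) and \ref{lem:convex}. The description of prices follows from Lemmas \ref{lem:exist} and \ref{lem:gap}.

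For the last claim, log-concavity gives $a\le f(z)/\gamma$ when $\gamma>0$. So $\gamma/\rho\le(1-a)/a$, which is at most $N-1$ if $Na\ge1$. The left derivative of $P'$ at $z$ is then nonnegative. Being log-concave, $P'$ is nondecreasing up to $z$.
\end{proof}

\subsection{When Is Full Disclosure Robust?}

The convexity condition cannot be dropped.

\begin{proposition}\label{prop:nec}
If $F^{n-1}$ is not convex, then for all sufficiently small $c$ there is no equilibrium in which firms disclose fully with probability one.
\end{proposition}
\begin{proof}See Appendix \ref{app:nec}.\end{proof}

Together with the two theorems, this gives an exact dichotomy.

\begin{corollary}\label{cor:main}
For each $n$ and each log-concave density, exactly one of the following holds.
\begin{enumerate}
\item $F^{n-1}$ is convex. At every search cost, there is an equilibrium with full disclosure and dispersed prices.
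\item $F^{n-1}$ is not convex. Full disclosure is not an equilibrium at small search costs. There is an equilibrium with one price and dispersed information for all $c\le c^*$, and one with full disclosure and dispersed prices for all $c\ge\bar c$.
\end{enumerate}
In particular, full disclosure is an equilibrium for all $n$ and $c$ if and only if $f$ is nondecreasing.
\end{corollary}

\section{Comparative Statics}

When information policies are hidden, the equilibrium of Au and Whitmeyer (2024) has zero prices and no useful information, whatever the prior. Firms earn nothing and the consumer gets $\mu-c$. Firms are better off in every equilibrium constructed above. The comparison for consumers depends on the search cost as well as on the number of firms.

\begin{proposition}\label{prop:welf}
\begin{enumerate}
\item In the equilibrium of Theorem \ref{thm:one}, the price is strictly decreasing in $c$. If $n=2$, the consumer strictly prefers hidden information.
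\item For fixed $c$ and large $n$, Theorem \ref{thm:full} applies and the consumer strictly prefers posted information.
\item Let $n=2$ and $F(x)=e^x$ on $(-\infty,0]$. For large $c$, the consumer strictly prefers the equilibrium of Theorem \ref{thm:full} to hidden information.
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix \ref{app:welf}.\end{proof}

The first two parts agree with the binary model. The third has no counterpart there, since binary duopolists always leave the consumer worse off by posting information. With a long lower tail, disclosure protects her from rare but very poor matches. The duopolists capture only part of the value of that protection.

\section{Discussion}

With binary values, full disclosure and price dispersion prevail at every search cost. With log-concave densities, they do so exactly when $F^{n-1}$ is convex. For other distributions they reappear once search is costly enough, whereas cheap search supports a common price and differing information policies. Uniform prices are therefore compatible with search frictions and with rivalry for early visits. The dispersion that frictions create may show up in trial terms instead.

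Three questions remain open. The first is the range $c^*<c<\bar c$, where we conjecture that an atom of garbling firms at the highest price coexists with a continuum of cheaper firms. The second is uniqueness. The third is a binding outside option beyond the case of Proposition \ref{prop:out}.

\appendix
\section{Omitted Proofs}

We use the single-crossing criterion: if $F_1$ and $F_2$ have equal means and $F_1-F_2$ is first nonnegative and then nonpositive, then $F_2\preceq F_1$.

\subsection{Lemma \ref{lem:cand} Proof}\label{app:cand}

Write $x=x_s$ and $\bar v=\bar v_s$, and define
\[C(s)=\int(G_s-F),\qquad A(s)=\int_{-\infty}^{\bar v}(F-G_s)=\E(X-\bar v)_+-C(s).\]
The mean of $G_s$ is $\mu-C(s)$. The function $C$ is continuous and strictly increasing, and it tends to $-\infty$ as $s\downarrow0$. At $s=\hat s$ we have $G_s\ge F$. The two differ somewhere below $\bar v$, because $P$ is not convex. Thus $C(\hat s)>0>A(\hat s)$, and $C$ has a unique zero $s_0<\hat s$.

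Since $P'$ is unimodal, $P-D_s$ is zero up to $x$, then weakly rises, and then weakly falls. Hence $F-G_s$ is first nonnegative and then nonpositive.

At $s_0$ we must have $\bar v<\bar x$. Otherwise $P\ge D_{s_0}$ at $\bar x$, and so everywhere below $\bar x$. Equality of means would then give $F=G_{s_0}$, making $P$ convex. It follows that $A(s_0)>0$.

For $s<\hat s$, we have $\partial_sD_s(v)=(v-x)_+$. Therefore $s\,\partial_s\bar v=-(\bar v-x)$, and $s\,\partial_sG_s=(v-x)G_s'$ on $(x,\bar v)$. Integrating the latter gives $sC'=\E(X-x)_+-C$. Combining these,
\[(sA)'=(1-F(\bar v))(\bar v-x)-\int_x^{\bar v}(1-F)<0 .\]
So $A$ has a unique zero $s^*\in(s_0,\hat s)$. Put $c^*=C(s^*)>0$.

For $c\in(0,c^*]$ and $s=C^{-1}(c)$, the inequality $A(s)\ge0$ says that $\E(X-\bar v)_+\ge c$. That is, $\bar v\le z$, with equality exactly at $c^*$. The distribution function of $V^*$ is $F$ below $z$ and $1$ from $z$ on, so single crossing gives $G_s\preceq V^*$.

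Finally, $D_s\le P<1$ up to $\hat x$, so $\bar v>\hat x$ and $c^*=\E(X-\bar v_{s^*})_+<\bar c$. \qed

\subsection{Proposition \ref{prop:out} Proof}\label{app:out}

Let $S(v)=\E(V^*-v)_+$, which is log-concave. It decreases from $\mu-c$ to $0$ on $[0,z]$, so $t$ exists and is unique. Note that $p=S(t)/(1-F(t))>t$.

Let $G$ agree with $F$ on $[0,t]$ and spread the remaining mass uniformly over $[p,p+2t]$. It has the same mean as $V^*$, because $\E[V^*\mid V^*>t]=p+t$. The difference $F-G$ is positive on $(t,p]$ and concave on $[p,p+2t]$. When $p+2t\le z$, single crossing gives $G\preceq V^*$. Lemma \ref{lem:mix} applies with $x=p$, since $\tau(p)=t(1-F(t))\ge2ta$.

Put $s=(1-F(t))/(2t)$, so that $G(v)=\min\{1,s(v-t)\}$ for $v\ge p$. A firm with price $p+d$ and capped value $v$ sells with probability $G(v-d)$ if $v-d\ge p$, and does not sell otherwise. This probability is at most $s(v-d-t)_+$. Since $S'(t)/S(t)=-1/p$, the firm's profit is at most
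\[(p+d)\,s\,S(t+d)\le p\,s\,S(t)=p\,(1-F(t)^2)/2 .\]
The right side is the profit on path.

At $c=0$, the same formulas give $p+2t<\bar x$. Otherwise, concavity would give $F\ge G$ everywhere, strictly on $(t,p]$, contradicting equality of means. As $c\downarrow0$ we have $z\to\bar x$ and $a\to0$, so both inequalities hold for small $c$. \qed

\subsection{Lemma \ref{lem:exist} Proof}\label{app:exist}

First restrict prices to $[0,1]$. Following Dasgupta and Maskin (1986), take symmetric equilibria on finer and finer grids, and let $\Phi$ be a weak limit. Industry profit is continuous in the price vector, because ties have positive probability only between firms with equal prices. So equilibrium profits converge to the profit $\pi$ under $\Phi$.

Passing to the limit shows that any price that is not an atom of $\Phi$ earns at most $\pi$ against $\Phi$. Demand is nonincreasing in own price, so approximation from below extends this bound to all prices. Thus $\Phi$ is an equilibrium of the restricted game.

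The price $1/2$ earns at least $aK(1/2)^N/2>0$. Hence $\pi>0$ and $p_L\ge\pi$. There are no atoms, since undercutting an atom would win the ties that occur when all shortfalls are zero. So $Q$ is continuous and $Q(p)\le\pi/p$ on $(0,1]$, with equality on the support.

For $u\ge p_H$, the bound $\eta\ge\rho$ gives $D(u+t)\le e^{-t}D(u)$. So for $p\ge1$ we have $pQ(p)\le pe^{1-p}Q(1)\le\pi$, and the restriction on prices can be dropped.

Finally, let $p$ be in the support and $p_L\le p'<p$. Then
\[a\big(D(p')-D(p)\big)\le Q(p')-Q(p)\le\pi/p'-\pi/p .\]
Moreover, $H(p')-H(p)\ge a(\Phi(p)-\Phi(p'))$, and $H(p)\ge K(p_H-p_L)>0$. Hence $\Phi$ is Lipschitz. \qed

\subsection{Lemma \ref{lem:gap} Proof}\label{app:gap}

\noindent\textbf{Notation.} For bounded $\psi$, put $\Gamma\psi(p)=\int_0^\infty g(y)\psi(p+y)\,dy$, so that $\E\psi(p+Z)=a\psi(p)+\Gamma\psi(p)$. The function $\Gamma\psi$ is Lipschitz, because $g$ has bounded variation. If $\psi\ge0$ on $[p+t,\infty)$, then \eqref{eq:facts} gives
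\begin{equation}\label{eq:shift}
\Gamma\psi(p)\le\int_0^tg(y)\psi(p+y)\,dy+e^{\gamma t}\,\Gamma\psi(p+t).
\end{equation}
In particular, $-(\Gamma\psi)'\le g(0)\psi+\gamma\Gamma\psi$ when $\psi\ge0$. Relations involving derivatives or $\phi$ are understood to hold almost everywhere.

We have $-H'=a\phi+I$, where $I(u)=\int_{q<u}g(u-q)\,d\Phi(q)$ is Lipschitz. Define
\[J(u)=NH(u)^{N-1}\int_{q<u}(g-\rho K)(u-q)\,d\Phi(q),\qquad \Delta=NH^{N-1}\big(a\phi-\rho(1-\Phi)\big).\]
The function $J$ is nonnegative and Lipschitz. Since $N\rho=1$,
\begin{equation}\label{eq:split}
-D'=D+J+\Delta .
\end{equation}
Let $\Delta_+$ and $\Delta_-$ be the positive and negative parts of $\Delta$. Above $p_H$ we have $\Delta=0$, and off the support we have $\Delta\le0$. Everywhere, $\Delta_-\le1-\Phi$. Define the locally Lipschitz functions
\[T(p)=\frac{\pi(1-p)}{p^2},\qquad W(p)=\E J(p+Z)+\Gamma\Delta_+(p),\qquad R=T-W .\]
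The slack $\sigma(p)=\pi/p-Q(p)$ is nonnegative and vanishes on the support. By \eqref{eq:split},
\begin{equation}\label{eq:slack}
\sigma'+\sigma=a\Delta-R-\Gamma\Delta_- .
\end{equation}
Therefore $a\Delta=R+\Gamma\Delta_-$ on the support. Our aim is to show that $R>0$ on $[p_L,p_H)$.

\medskip
\noindent\textbf{Step 1: A bound on how fast $W$ falls.} Let $\bar r(p)=N\eta(p-p_L)$. We claim that, on $(p_L,p_H)$,
\begin{equation}\label{eq:key}
-W'\le(\bar r+\gamma)W+(a\bar r+g(0))\Delta_+ .
\end{equation}
Fix $p$ and freeze the hazard rates there. For $q<p$, put $e(q)=\eta(p-q)-\rho$, which lies in $[0,(\bar r-1)/N]$. For $u\ge p$, put
\[\omega(u)=\int_{q<p}e(q)K(u-q)\,d\Phi(q),\qquad J_p=NH^{N-1}\omega .\]
Since $\eta$ is nondecreasing, $J-J_p$ is nonnegative on $[p,\infty)$. It is also continuous and vanishes at $p$. By \eqref{eq:shift}, the lower right derivative of $x\mapsto\E(J-J_p)(x+Z)$ at $p$ is at least $-\gamma\,\E(J-J_p)(p+Z)$, and hence at least $-\gamma\,\E J(p+Z)$.

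Next, wherever $H>0$,
\[-J_p'(u)=NH^{N-1}\int_{q<p}e(q)\,g(u-q)\,d\Phi(q)+(N-1)\,\frac{\omega}{H}\,(-D') .\]
Monotonicity of $\eta$ gives $e(q)\,g(u-q)\le\eta(p-q)\,(g-\rho K)(u-q)$. So the first term is at most $(\bar r/N)J$. For the second term, use \eqref{eq:split} along with $D\omega/H\le J/N$ and $\omega/H\le(\bar r-1)/N$. It is at most
\[\frac{N-1}{N}\,J+\frac{N-1}{N}(\bar r-1)(J+\Delta_+).\]
Adding the two bounds gives $-J_p'\le\bar r\,(J+\Delta_+)$. This also holds at $u=p$ for almost every $p$, and it is trivial where $H=0$. Taking expectations over $Z$,
\[-\frac{d}{dp}\E J(p+Z)\le\bar r\,\big(W+a\Delta_+\big)+\gamma\,\E J(p+Z).\]
Adding $-(\Gamma\Delta_+)'\le g(0)\Delta_++\gamma\Gamma\Delta_+$ yields \eqref{eq:key}.

\medskip
\noindent\textbf{Step 2: $T$ falls faster.} By \eqref{eq:haz}, $\bar r\le1/(1-p+p_L)$. Since $\gamma<1$ and $p_L\le p\le1$,
\[-T'-(\bar r+\gamma)T=\frac{\pi}{p^2}\Big(1-\bar r(1-p)+(1-p)\Big(\frac2p-\gamma\Big)\Big)\ge\pi p_L .\]
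Together with \eqref{eq:key}, this gives a constant $C_0$ such that
\begin{equation}\label{eq:R}
R'\le-\pi p_L+C_0\big(|R|+\Delta_+\big)\qquad\text{on }(p_L,p_H).
\end{equation}

\medskip
\noindent\textbf{Step 3: The top price.} We show that $R(p_H)=0$. If $R(p_H)>0$, then \eqref{eq:slack} makes $\sigma$ negative just above $p_H$. Suppose instead that $R(p_H)<0$. As $p\uparrow p_H$, both $\Delta_-$ and $\Gamma\Delta_-$ tend to zero, so \eqref{eq:slack} makes $\sigma'$ positive just below $p_H$. Then $\sigma$ is negative there. Both cases are impossible.

We have $a\Delta_+\le(R+\Gamma\Delta_-)_+$ on and off the support. So $\Delta_+\to0$ as $p\uparrow p_H$. By \eqref{eq:R}, $R>0$ just below $p_H$.

\medskip
\noindent\textbf{Step 4: All lower prices.} Observe that $R$ cannot be positive throughout a gap of the support. If it were, \eqref{eq:slack} would make $e^p\sigma(p)$ strictly decreasing across the gap, although $\sigma$ vanishes at both ends.

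Suppose that $R$ has a zero in $[p_L,p_H)$, and let $p^*$ be the largest one. By the observation, there are only two cases.
\begin{itemize}
\item $p^*$ lies inside a gap. Then $\Delta_+=0$ near $p^*$.
\item $[p^*,p_H]$ lies in the support. Then $a\Delta=R+\Gamma\Delta_->0$ on $(p^*,p_H)$, so $\Delta_-=0$ above $p^*$. Hence $a\Delta_+=R\to0$ as $p\downarrow p^*$.
\end{itemize}
In either case, \eqref{eq:R} gives $R'<0$ just above $p^*$. This contradicts $R>0$ on $(p^*,p_H)$.

Thus $R>0$ on $[p_L,p_H)$, there are no gaps, and $a\Delta=R$ on $[p_L,p_H]$. So $\Delta$ is Lipschitz on $[p_L,\infty)$, positive on $[p_L,p_H)$ and zero from $p_H$ on. The claims about $\phi$ and $D'$ follow from the definition of $\Delta$ and from \eqref{eq:split}. \qed

\subsection{Lemma \ref{lem:convex} Proof}\label{app:convex}

Let $\kappa=D''$ on $[p_L,\infty)$. It is bounded, by Lemma \ref{lem:gap}.

Above $p_H$, we have $-H'=I\ge\rho H$, and \eqref{eq:facts} gives $I'\le\gamma I$. So, wherever $H>0$,
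\[\kappa=NH^{N-2}\big((N-1)I^2-HI'\big)\ge NH^{N-1}I\,\big((N-1)\rho-\gamma\big)\ge0 .\]

On $[p_L,p_H]$, differentiating $Q(p)=\pi/p$ twice gives
\begin{equation}\label{eq:volt}
a\kappa(p)+\Gamma\kappa(p)=2\pi/p^3 .
\end{equation}
We may therefore take $\kappa$ to be continuous on this interval. At $p_H$ we have $\sigma=\sigma'=0$, and above $p_H$ we have $\sigma''\le2\pi/p^3-\Gamma\kappa$. Since $\sigma\ge0$, it follows that $\Gamma\kappa(p_H)\le2\pi/p_H^3$. So $\kappa(p_H)\ge0$.

Let $p^*$ be the lowest point of $[p_L,p_H]$ such that $\kappa\ge0$ on $[p^*,p_H]$. Suppose that $p^*>p_L$. Then $\kappa(p^*)=0$. For small $t>0$, \eqref{eq:shift} and \eqref{eq:volt} give
\[\Gamma\kappa(p^*-t)\le o(t)+e^{\gamma t}\,\frac{2\pi}{(p^*)^3}<\frac{2\pi}{(p^*-t)^3},\]
because $\gamma<3/p^*$. So $\kappa>0$ just below $p^*$, a contradiction. Hence $D$ is convex on $[p_L,\infty)$.

Below $p_L$ we have $D=1\le\tilde D$. Put $\tilde Q(p)=\E\tilde D(p+Z)$. This function equals $Q$ on $[p_L,\infty)$ and is tangent to $\pi/p$ at $p_L$. Set $\kappa=0$ below $p_L$. For $0<p<p_L\le1$, \eqref{eq:shift} and \eqref{eq:volt} give
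\[\tilde Q''(p)=\Gamma\kappa(p)\le e^{p_L-p}\,\frac{2\pi}{p_L^3}\le\frac{2\pi}{p^3}.\]
Therefore $\tilde Q(p)\le\pi/p$ for these prices too. \qed

\subsection{Proposition \ref{prop:nec} Proof}\label{app:nec}

We use the notation of \S\ref{sec:high}, without its hypothesis or its choice of units. Take an equilibrium with full disclosure. A small positive price earns a positive profit, and atoms can be undercut, so $\Phi$ is atomless and $D$ is continuous. Let $p_L$ be the lowest price in the support.

The function $D$ must be convex on $(p_L,p_L+z-\lx)$. If it were not, its value at the midpoint of some $u_1<u_2$ in that interval would exceed the average of $D(u_1)$ and $D(u_2)$. A firm with a price near $p_L$ could then pool small equal masses of match values whose full prices are near $u_1$ and $u_2$. These values lie below $z$, so its reservation value would not change and its demand would rise.

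Fix $v$ and $\varepsilon>0$ with $\lx<v-\varepsilon$ and $v+\varepsilon<z$, and put $y=z-v$. Convexity gives
\[D(p_L)-D(p_L+\varepsilon)\ge D(p_L+y)-D(p_L+y+\varepsilon).\]
The left side is at most $N\Phi(p_L+\varepsilon)\,(1-F(z-\varepsilon))$. To bound the right side, count only firms with prices below $p_L+\varepsilon$, and use $H(p_L+y+\varepsilon)\ge F(v-\varepsilon)$. It is at least
\[N\,F(v-\varepsilon)^{N-1}\,\Phi(p_L+\varepsilon)\,\varepsilon\min_{[v-\varepsilon,v+\varepsilon]}f .\]
Hence
\[\frac{1-F(z-\varepsilon)}{\varepsilon}\ge F(v-\varepsilon)^{N-1}\min_{[v-\varepsilon,v+\varepsilon]}f .\]
Suppose that such equilibria exist along a sequence $c\to0$, so that $z\to\bar x$. Pass to this limit and then let $\varepsilon\to0$. We find that $\bar x$ is finite and that $f(\bar x-)\ge F(v)^{N-1}f(v)$ for every $v$. So the unimodal function $P'$ is largest at $\bar x$, and $P$ is convex. \qed

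\subsection{Proposition \ref{prop:welf} Proof}\label{app:welf}

\noindent\textbf{Part 1.} The slope $s$ is strictly increasing in $c$, and the denominator of \eqref{eq:price} is strictly increasing in $s$.

Let $n=2$ and $G=G_s$. The consumer gets $\mu-c+\int G(1-G)-p$, and \eqref{eq:price} gives $p\ge1/(2s)$. Since $D_s$ is log-concave, $G'/G$ is nonincreasing on the support, and it equals $s$ at $\bar v_s$. Thus $G\le G'/s$, strictly on $(x_s,\bar v_s)$. It follows that
\[\int G(1-G)<\frac1s\int(1-G)\,dG=\frac1{2s}\le p .\]

\medskip
\noindent\textbf{Part 2.} For large $n$ we have $(n-1)a\ge1$, so Theorem \ref{thm:full} applies. The consumer gets at least $\E\max_iV_i^*-p_H$. This converges to $z$, which exceeds $\E V^*=\mu-c$.

\medskip
\noindent\textbf{Part 3.} Here $F$ is convex and $\rho=1$. Let $\varepsilon=F(z)=1-a$, which tends to zero as $c\to\infty$. The shortfall is zero with probability $a$ and is otherwise standard exponential. So $\mu-c=z-\varepsilon$, and
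\[\pi=p_HQ(p_H)\le p_HH(p_H)=\varepsilon\,p_He^{-p_H}\int e^q\,d\Phi(q)\le\frac{\varepsilon}{e}\int e^q\,d\Phi(q)\le\varepsilon .\]
For every $u>0$, we have $aH(u)\le Q(u)\le\pi/u$. Since $1-\Phi\le H$ and prices lie in $[0,1]$, this shows that $\int e^q\,d\Phi\to1$. It also shows that
\[\E\min\{U_1,U_2\}=\int_0^\infty H^2\le\int_0^\infty\min\Big\{1,\frac{\pi}{au}\Big\}^2du=\frac{2\pi}{a}.\]
The consumer therefore gets at least $z-(2/e+o(1))\,\varepsilon$. For large $c$, this exceeds $z-\varepsilon$. \qed

\end{document}
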